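\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\e}{\mathrm e}
\newcommand{\imag}{\mathrm i}
\newcommand{\diff}{\mathrm d}
\newcommand{\Ordo}{\mathrm O}
\newcommand{\ordo}{\mathrm o}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Bergman kernels without pseudoconvexity]
{Boundary analysis of Bergman kernels without pseudoconvexity}
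\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a domain in $\C^n$ which is not pseudoconvex, all holomorphic functions
continue across a portion of the boundary. The Bergman kernel can blow up only
on the remaining portion, \emph{the spectrum}, whose edge is a free boundary.
We determine the leading behavior of the kernel on smooth strictly star-shaped
domains, with no assumption of symmetry, analyticity, or regularity of the
edge. At every strictly pseudoconvex point where the spectrum has positive
upper density, the density exists, and H\"ormander's limit formula holds with
this density as an extra factor. Near such a point the edge is a Lipschitz
hypersurface, and the rescaled kernel has an explicit limit, also off the
diagonal and outside the domain. At almost every point of the hypersurface, the
transition is given by Student's $t$-distribution with $2n+2$ degrees of
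freedom. The main new tool is a second order estimate for envelopes of
holomorphy, obtained by lifting polynomial hulls to the conormal bundle. For
arbitrary smoothly bounded domains, we obtain the limit formula almost
everywhere on all but countably many parallel boundaries.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Bergman kernels and interfaces on the boundary}
Let $D\subset\C^n$, $n\ge2$, be a bounded domain with $C^\infty$-smooth
boundary. We write $A^2(D)$ for its Bergman space with respect to Lebesgue
measure, $K_D$ for the reproducing kernel, and $\delta$ for the distance to
$\partial D$. The Levi form is computed with a defining function whose gradient
has unit length on $\partial D$. We let $\ell(p)$ be its determinant if $p$ is a
strictly pseudoconvex point, and put $\ell(p)=0$ otherwise. A theorem of
H\"ormander \cite[Theorem 3.5.1]{Horm} says that
\begin{equation}\label{eq:horm}
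\lim_{Z\to p}\delta(Z)^{n+1}K_D(Z,Z)=\frac{n!}{4\pi^n}\,\ell(p)
\end{equation}
at each strictly pseudoconvex point $p$, \emph{provided that $D$ is
pseudoconvex}. Without this global hypothesis the formula fails, since the shape
of $D$ far from $p$ may force all holomorphic functions to continue across $p$.
The boundary then splits into two phases.

The same phenomenon is familiar for the weights $\e^{-2mQ}$ when $Q$ is not
subharmonic. There, the plane splits into a spectral droplet and a forbidden
region, and Hedenmalm and Wennman \cite{HW1,HW2} showed that the error function
governs the passage across a real-analytic interface. Such weighted kernels are
essentially the Fourier components of the Bergman kernel of the
non-pseudoconvex domain $\{|w|<\e^{-Q(z)}\}$, which has a circle of
symmetries. The purpose of this article is to treat the domain problem itself,
in every dimension, when there is no circle action and hence no weight, no
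Fourier decomposition, and no obstacle function.

\subsection{The spectrum and the envelope of holomorphy}\label{ss:spec}
The \emph{spectrum} $\calS=\calS(D)$ is the closed set of those
$p\in\partial D$ which have no neighborhood to which all holomorphic functions
on $D$ continue. Its boundary relative to $\partial D$ is the \emph{interface}.

We call $D$ \emph{strictly star-shaped} if $0\in D$ and the radial vector field
points transversally outward along $\partial D$. The envelope of holomorphy of
such a domain is a bounded domain $\Omega\subset\C^n$, the kernel $K_D$
continues to $\Omega\times\Omega$, and the spectrum is the contact set
\[
\calS=\partial D\cap\partial\Omega .
\]
Thus $\Omega$ solves an obstacle problem: it is the smallest pseudoconvex
domain which contains $D$.

\medskip
\noindent{\sc Normal coordinates.}
Put $N=n-1$ and $\xi\cdot\eta=\sum\xi_k\eta_k$. Let $p$ be a strictly
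pseudoconvex boundary point of a strictly star-shaped domain, with normalized
defining function $\rho$. Choose a basis $e_1,\dots,e_N$ of the complex tangent
space which is orthonormal for the Levi form, and let $e_n$ be the complex
multiple of the vector $p$ with $\diff\rho_p(we_n)=-\Im w$. For a suitable
holomorphic quadratic form $q$, the polynomial automorphism
\[
\Lambda(z,w)=p+\textstyle\sum_k z_ke_k+(w+\imag q(z))e_n,\qquad
(z,w)\in\C^N\times\C,
\]
satisfies
\[
\rho\circ\Lambda(z,w)=|z|^2-\Im w+\Ordo(\|(z,w)\|^3),\qquad
\|(z,w)\|:=\max\{|z|,|w|^{\frac12}\}.
\]
Its Jacobian has modulus $\ell(p)^{-1/2}$. We put
$\Lambda_r(z,w)=\Lambda(rz,r^2w)$ and $Q_R=\{\|(z,w)\|<R\}$, and write $D_r$,
$\Omega_r$, $\calS_r$ for the preimages of $D$, $\Omega$, $\calS$ under
$\Lambda_r$. As $r\to0$, the domains $D_r$ tend to the Siegel domain
$\calU=\{\Im w>|z|^2\}$.

\begin{defn}
The \emph{density} of the spectrum at a strictly pseudoconvex point $p$ is
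\[
\Theta(p)=\lim_{r\to0}\frac{\operatorname{area}(\calS\cap\Lambda(Q_r))}
{\operatorname{area}(\partial D\cap\Lambda(Q_r))},
\]
if the limit exists. We call $p$ \emph{thick} if the upper limit is positive,
and \emph{thin} if $p\in\calS$ and $\Theta(p)=0$.
\end{defn}

The sets $\partial D\cap\Lambda(Q_r)$ are comparable to the usual nonisotropic
balls, for which the differentiation theorem holds \cite{Stein}. Hence the thin
points form a set of area zero.

\subsection{Earlier work}
For strictly pseudoconvex domains, \eqref{eq:horm} was refined to a complete
expansion by Fefferman \cite{Feff} and by Boutet de Monvel and Sj\"ostrand
\cite{BdMS}. Much less is known without pseudoconvexity. Barrett \cite{Barrett}
showed that the Bergman projection need not preserve smoothness. Carracino
\cite{Carr} and Gilliam and Halfpap \cite{GH} studied the Szeg\H{o} kernels of
certain non-convex tubes in $\C^2$ by means of explicit integral formulas, and
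found that the singularities are located differently from the pseudoconvex
case.

In the presence of a circle action, the problem concerns powers of a line bundle
whose metric has curvature of variable sign. Berman \cite{Berman} proved that
the obstacle function is then $C^{1,1}$-smooth, and that the Bergman density
converges in $L^1$ to the curvature density restricted to the contact set. The
error function transition was obtained for partial Bergman kernels with a
further symmetry by Ross and Singer \cite{RS} and by Zelditch and Zhou
\cite{ZZ}, and for planar weights in \cite{HW1,HW2}. Cronvall and Wennman
\cite{CW} found a direct approach to the planar case, based on Paley--Wiener
spaces. In several variables, Molag \cite{Molag} treats radial weights and
products of planar weights. These interface results all assume some regularity
of the interface, or derive it from symmetry. We are not aware of earlier
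results on the interface of a domain without symmetry.

\subsection{H\"ormander's formula on non-pseudoconvex domains}
Our first main result says that the only global quantity which enters the limit
formula is the density of the spectrum.

\begin{thm}\label{thm:main}
Let $D$ be strictly star-shaped, and let $p\in\partial D$ be any point which is
not thin. If $\ell(p)>0$, then the density $\Theta(p)$ exists, and
\[
\lim_{Z\to p}\delta(Z)^{n+1}K_D(Z,Z)=\frac{n!}{4\pi^n}\,\Theta(p)\,\ell(p)
\]
under nontangential approach. If $\ell(p)=0$, the limit is $0$. In the former
case, $\Theta(p)=1$ if $p$ is interior to $\calS$, and $\Theta(p)\le\frac12$
otherwise. For $n=2$, the only possible values of $\Theta(p)$ are $0$,
$\frac12$, and $1$.
\end{thm}

For general domains we have an almost everywhere statement. Extend $\delta$ as
the signed distance, negative outside $D$, and consider the parallel domains
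$D^t=\{\delta>t\}$ for $|t|<t_0$, where $t_0$ is small.

\begin{thm}\label{thm:general}
Let $D$ be any smoothly bounded domain. For all but countably many $t$, and for
almost every $p\in\partial D^t$, we have the nontangential limit
\[
\lim_{Z\to p}(\delta(Z)-t)^{n+1}K_{D^t}(Z,Z)
=\frac{n!}{4\pi^n}\,1_{\calS(D^t)}(p)\,\ell_t(p),
\]
where $\ell_t$ is the function $\ell$ of the domain $D^t$.
\end{thm}

\subsection{The structure of the interface}
Theorem \ref{thm:main} rests on a regularity theorem for the free boundary. To a
closed convex cone $\Gamma\subset\R^N$ with nonempty interior, we associate the
model envelope
\[
\Omega_\Gamma=\big\{\Im w>|z|^2-2\dist(\Re z,\Gamma)^2\big\}\supset\calU .
\]

\begin{thm}\label{thm:free}
Let $D$ be strictly star-shaped and let $p$ be thick. After a unitary change of
the variable $z$, there is a cone $\Gamma$ as above with the following
properties.
\begin{enumerate}[(i)]
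\item As $r\to0$, the hypersurfaces $\partial\Omega_r$ converge locally
uniformly to $\partial\Omega_\Gamma$, and $\calS_r$ converges locally in measure
to $\partial\calU\cap\{\Re z\in\Gamma\}$. In particular, $\Theta(p)$ exists and
equals the normalized solid angle of $\Gamma$.
\item If $\Gamma=\R^N$, then $p$ is interior to $\calS$.
\item If $\Gamma\ne\R^N$, then the interface is a Lipschitz hypersurface of
$\partial D$ near $p$. All its points near $p$ are thick, and at almost every
one of them, for $(2n-2)$-dimensional measure, the cone is a half-space.
\end{enumerate}
\end{thm}

In (i), the boundaries $\partial D_r$ and $\partial\calU$ are identified as
graphs over $\{\Im w=0\}$. Note that a strictly pseudoconvex point is thick
whenever it lies on the boundary of a ball contained in $\calS$. Within the
strictly pseudoconvex part of $\partial D$, thick points are therefore dense in
the boundary of the interior of $\calS$.

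\subsection{Interface transition of the Bergman kernel}
For $\lambda>0$, $\sigma\in\R^N$, and $Z=(z,w)$, we put
\[
E_{\lambda,\sigma}(Z)=\e^{-\lambda P_\sigma(Z)},\qquad
P_\sigma(Z)=-\imag w+z\cdot z-4\sigma\cdot z+2|\sigma|^2 .
\]
Then
\begin{equation}\label{eq:ReP}
\Re P_\sigma(Z)=\Im w-|z|^2+2|\Re z-\sigma|^2,
\end{equation}
so the following integral converges on $\Omega_\Gamma\times\Omega_\Gamma$:
\begin{equation}\label{eq:KGamma}
K_\Gamma(Z,Z')=\frac{2^N}{\pi^n}\int_0^\infty\!\!\int_\Gamma
E_{\lambda,\sigma}(Z)\overline{E_{\lambda,\sigma}(Z')}
\Big(\frac{4\lambda}{\pi}\Big)^{\frac N2}\diff\sigma\,\lambda^n\diff\lambda .
\end{equation}

\begin{thm}\label{thm:kernel}
In the setting of Theorem \ref{thm:free}, we have
\[
\lim_{r\to0}\frac{r^{2n+2}}{\ell(p)}K_D(\Lambda_rZ,\Lambda_rZ')=K_\Gamma(Z,Z'),
\]
locally uniformly on $\Omega_\Gamma\times\Omega_\Gamma$.
\end{thm}

\begin{cor}\label{cor:student}
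Suppose that $\Gamma=\{\sigma_1\le0\}$. Then, for $Z=(z,w)\in\calU$ and
$H=\Im w-|z|^2$,
\[
\lim_{r\to0}\frac{r^{2n+2}}{\ell(p)}K_D(\Lambda_rZ,\Lambda_rZ)
=\frac{n!}{4\pi^nH^{n+1}}
\int_{\sqrt{2/H}\,\Re z_1}^{\infty}\frac{c_n\,\diff t}{(1+t^2)^{n+\frac32}},
\]
where $c_n$ makes the integrand a probability density on $\R$.
\end{cor}

\noindent{\sc Comments on the results.}
{\sc(a)} Up to a change of scale, the profile in Corollary \ref{cor:student} is
Student's $t$-distribution with $2n+2$ degrees of freedom. For a half-space, the
inner integral in \eqref{eq:KGamma} is the error function kernel, with $\lambda$
in the role of the parameter $m$. The limit thus has a Fourier decomposition,
although $K_D$ has none.

\noindent{\sc(b)} The convergence in Theorem \ref{thm:kernel} holds throughout
$\Omega_\Gamma$. It therefore also describes the continuation of the kernel
through the forbidden part of the boundary.

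\noindent{\sc(c)} We obtain the leading term only. We do not determine the limit
at thin points, and we do not know whether the exceptional values of $t$ in
Theorem \ref{thm:general} can occur.

\subsection{A guide to the proofs and their sources}
In the circular case, second order estimates come from averaging two translates
of the obstacle function \cite{BT,Berman}. Pseudoconvex domains cannot be
averaged in this way. Our substitute, in Section \ref{s:env}, is that every
point of $\partial\Omega$ lifts to the polynomial hull of the projectivized
conormal bundle of $\partial D$. This is a weak form of the principle, going
back to Lempert \cite{Lempert}, that extremal discs are stationary. We apply it
to the almost extremal discs of Poletsky \cite{Pol}.

Section \ref{s:blow} follows Caffarelli's scheme for the classical obstacle
problem \cite{Caff1,Caff2}: blow-ups are convex, and this gives monotonicity in
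a cone of directions. As our problem is not uniformly elliptic, we work with a
Phragm\'en--Lindel\"of principle whose barrier comes from H\"ormander's
estimate. In Section \ref{s:kernel}, the limiting space is identified through a
growth bound and a Paley--Wiener theorem, in the spirit of \cite{CW}, and its
elements are transplanted to $D$ by $\bar\partial$-corrections, as in
\cite{HW1}. Section \ref{s:general} contains the proof of Theorem
\ref{thm:general}.

We abbreviate plurisubharmonic to psh. The letters $c$ and $C$ denote positive
constants which may change from line to line. In Sections
\ref{s:env}--\ref{s:kernel}, the domain $D$ is strictly star-shaped.

\section{Second order estimates for the envelope of holomorphy}\label{s:env}
\subsection{Some standard tools}
We write $\hat K$ for the polynomial hull of a compact set $K$. Besides the
basic theory of pseudoconvexity \cite{HormBook}, we use the following results.

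\begin{enumerate}[(T1)]
\item The envelope of holomorphy of a domain which is star-shaped about a point
is a domain in $\C^n$, star-shaped about the same point. Star-shaped domains are
Runge \cite{JP,EK}.
\item (Rossi's local maximum principle; see \cite{Rosay}.) If $G$ is open and
$\Psi$ is psh near $\hat K\cap\bar G$, then the maximum of $\Psi$ on
$\hat K\cap\bar G$ is attained on $K$ or on $\partial G$.
\item (Poletsky \cite{Pol}.) If $W$ is continuous on a ball $B$, the value at $q$
of its largest psh minorant is the infimum of the means $\int_\T W\circ f$, over
all closed analytic discs $f$ in $B$ with $f(0)=q$.
\item (H\"ormander; see \cite[Section VIII.6]{Dem}.) Let $\psi$ be psh on a Stein
Riemann domain over $\C^n$, and let $\beta$ be a $\bar\partial$-closed
$(0,1)$-form. If $\psi-c|Z|^2$ is psh near the support of $\beta$, then
$\bar\partial g=\beta$ has a solution with
$\int|g|^2\e^{-\psi}\le c^{-1}\int|\beta|^2\e^{-\psi}$, whenever the right-hand
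side is finite.
\end{enumerate}

Let $\mu$ and $\hat\mu$ be the Minkowski functionals of $D$ and $\Omega$. The
function $\mu$ is smooth off the origin. Since $D$ is star-shaped about every
point of a small ball centered at $0$, so is $\Omega$, and hence $\hat\mu$ is
Lipschitz. A holomorphic function has the same range on $D$ as on $\Omega$, and
for $t>1$ the domain $t\Omega$ is a pseudoconvex Runge neighborhood of $\bar D$.
It follows that $\bar\Omega$ is the polynomial hull of $\bar D$.

\begin{prop}\label{prop:growth}
For $f\in A^2(D)$ we have $|f|^2\le C(1-\hat\mu)^{-n-1}\|f\|^2_{A^2(D)}$ on
$\Omega$.
\end{prop}

\begin{proof}
For $0<t<1$, each point of $tD$ is the center of a polydisc in $D$, in suitable
unitary coordinates, of volume at least $c(1-t)^{n+1}$. Hence
$|f|^2\le C(1-t)^{-n-1}\|f\|^2$ on $tD$, and therefore on $t\Omega$. Let $t$
decrease to $\hat\mu(Z)$.
\end{proof}

\subsection{The conormal lift}
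Euler's identity gives $2\Re(Z\cdot\partial\mu)=\mu$, where $\partial\mu$ is the
vector of complex partial derivatives. We may thus define the compact set
\[
M=\Big\{\Big(Z,\frac{\partial\mu(Z)}{Z\cdot\partial\mu(Z)}\Big):\,
Z\in\partial D\Big\}\subset\C^n\times\C^n .
\]

\begin{prop}\label{prop:lift}
For every $q\in\partial\Omega$ there is a vector $\Xi$ with $(q,\Xi)\in\hat M$.
\end{prop}

\begin{proof}
It suffices to find a probability measure on $M$ which is multiplicative on
polynomials, and for which $Z$ has mean $q$.

\smallskip\noindent{\sc Step 1. A penalized problem.}
Let $\theta$ be smooth and bounded, with $\theta=0$ on $(-\infty,1]$ and
$\theta'>0$ on $(1,\infty)$. Let $W$ be a regularized maximum of $\theta(\mu)$ and
$|Z|^2-R_0^2$, where $R_0$ is so large that $W=\theta(\mu)$ near $\bar D$. Then
$W\ge0$ has bounded second derivatives and zero set $\bar D$. The function
$A=Z\cdot\partial W$ vanishes on $\bar D$ and has positive real part elsewhere.
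The quotient $\partial W/A$ extends continuously to $\C^n\setminus D$, and its
graph over $\partial D$ is $M$.

Take a ball $B\supset2\bar\Omega$ centered at $0$ such that $W=|Z|^2-R_0^2$ near
the complement of $B$. The largest psh minorant $V$ of $W$ on $B$ equals $W$ near
$\partial B$, so it extends to a psh minorant of $W$ on $\C^n$. It is
nonnegative and vanishes on $\bar D$, hence on the hull $\bar\Omega$. By upper
semicontinuity, $V(tq)\to0$ as $t\to1$.

Fix $1<t<2$. By (T3) there are discs $f_j$ in $B$, centered at $tq$, with
$\int_\T W\circ f_j=V(tq)+\eta_j$ and $\eta_j\to0$. We may assume that the images
under $f_j$ of normalized arc length converge weakly to a measure $m_t$ on
$\bar B$. This measure represents the point $tq\notin\bar\Omega$ on polynomials,
so it is not carried by $\bar D$. Thus $\alpha:=\int A\,\diff m_t$ has positive
real part.

\smallskip\noindent{\sc Step 2. The first variation.}
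For each vector polynomial $g$ with $g(0)=0$, we have
\[
V(tq)\le\int_\T W(f_j+g)\le V(tq)+\eta_j
+2\Re\int_\T\partial W(f_j)\cdot g+C\|g\|_2^2 .
\]
The resulting inequality between the two ends extends to all $g$ in the Hardy
space $H^2$ with $g(0)=0$. Let $\mathbf P_-$ be the projection of $L^2(\T)$ onto
the negative frequencies, and choose
$g=-C^{-1}\overline{\mathbf P_-[\partial W(f_j)]}$. We obtain
\begin{equation}\label{eq:EL}
\|\mathbf P_-[\partial W(f_j)]\|_2^2\le C\eta_j\to0 .
\end{equation}

\smallskip\noindent{\sc Step 3. An algebra.}
Let $\calA$ be the uniformly closed space of all $F\in C(\bar B)$ with
$\|\mathbf P_-[F\circ f_j]\|_2\to0$. By the theorem of M.~Riesz these projections
are bounded in $L^8$, so they tend to $0$ in $L^4$. Hence $F\circ f_j$ differs
from a bounded sequence in $H^4$ by a sequence tending to $0$ in $L^4$. It
follows that $\calA$ is an algebra, and that $m_t$ is multiplicative on it. By
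\eqref{eq:EL}, it contains the components of $Z$ and $\partial W$, and hence $A$.
As $\Re A\ge0$, Runge's theorem gives $(A+\epsilon)^{-1}\in\calA$ for
$\epsilon>0$. The function $\epsilon/(A+\epsilon)$ has nonnegative real part and
equals $1$ on $\bar D$, so
\[
m_t(\bar D)\le\Re\int\frac{\epsilon\,\diff m_t}{A+\epsilon}
=\Re\frac{\epsilon}{\alpha+\epsilon}\to0,\qquad\epsilon\to0 .
\]
Consequently, $\partial W/(A+\epsilon)\to\partial W/A$ boundedly and
$m_t$-almost everywhere. The lift of $m_t$ to the compact graph of
$\partial W/A$ over $\bar B\setminus D$ is therefore multiplicative on
polynomials. Finally, $\int W\diff m_t=V(tq)\to0$ as $t\to1$, so any weak limit
of these lifts is carried by $M$ and has the required properties.
\end{proof}

\begin{cor}\label{cor:tang}
If $(Z,\Xi)\in\hat M$, then $|\Xi|\le C$, $\Xi\cdot Z=1$, and
\[
\hat\mu(Z+\xi)\le1+C|\xi|^2\quad\text{whenever}\quad\Xi\cdot\xi=0 .
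\]
\end{cor}

\begin{proof}
The first two assertions hold on $M$, and hence on $\hat M$. Fix any
$\xi\in\C^n$. For $(Z,\Xi)\in M$, the vector $\xi-(\Xi\cdot\xi)Z$ is tangent to
$\partial D$ at $Z$ and has length $\Ordo(|\xi|)$. The polynomial map
$(Z,\Xi)\mapsto Z+\xi-(\Xi\cdot\xi)Z$ thus sends $M$ into $(1+C|\xi|^2)\bar D$.
Hence it sends $\hat M$ into $(1+C|\xi|^2)\bar\Omega$.
\end{proof}

\subsection{Rescaling and compactness}\label{ss:resc}
Fix a strictly pseudoconvex point $p\in\calS$, and use normal coordinates
$Z=(z,w)$. The direction of the vector $-p$ becomes $(0,\omega)$, where we
normalize by $\Im\omega=1$. We introduce real coordinates by
\[
w=x+y\omega,\qquad\text{so that}\quad y=\Im w .
\]
In the original coordinates, homogeneity and the Lipschitz bound give
$\hat\mu(Z-tp)\le(1-t)\hat\mu(Z)+Ct|Z-p|$ for $0\le t\le1$. Near $p$, the function
$\hat\mu$ thus decreases at a definite rate in $y$. Consequently, on $Q_{c/r}$ we
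may write
\[
\Omega_r=\{h_r>0\},\quad h_r=y-u_r(z,x),\qquad
D_r=\{\rho_r<0\},\quad\rho_r=\phi_r(z,x)-y .
\]
Here $u_r(z,x)=r^{-2}u_1(rz,r^2x)$, where $u_1$ is Lipschitz with $u_1(0)=0$, and
$h_r$ is comparable to $r^{-2}(1-\hat\mu\circ\Lambda_r)$. Moreover,
$\phi_r\to|z|^2$ locally uniformly with all derivatives. The function
\[
v_r=\phi_r-u_r=h_r+\rho_r\ge0
\]
depends on $(z,x)$ only, and its zero set parametrizes $\calS_r$.

For $(Z,\Xi)\in\hat M$ with $Z$ near $p$, we have $|\Xi\cdot p|\ge\frac12$. In the
coordinates $\Lambda_r$, the hyperplane $\Xi\cdot\xi=0$ of the tangent space at
$Z$ then takes the form $\diff w=a\cdot\diff z$, where $a=\Ordo(1/r)$ depends
holomorphically on $(Z,\Xi)$. Let $Y_r\subset\C^n\times\C^N$ be the set of the
pairs $(Z,a)$ so obtained. By Proposition \ref{prop:lift}, Corollary
\ref{cor:tang}, and (T2), the following holds in $Q_{c/r}$, with constants $L$
and $C_0$ independent of $r$.

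\begin{enumerate}[(P1)]
\item $|h_r(z,w)-h_r(z,w')|\le L|w-w'|$.
\item If $(z,w,a)\in Y_r$, then $h_r(z+\xi,w+a\cdot\xi)\ge-C_0|\xi|^2$.
\item The projection of $Y_r$ lies in $\bar\Omega_r$ and contains
$\partial\Omega_r$.
\item Let $G\Subset Q_{c/r}$ be open. A function which is psh near the part of
$Y_r$ over $\bar G$ attains its maximum on that part at a point over
$\partial G\cup\partial D_r$.
\end{enumerate}

For $Z\in\Omega_r$, let $d_r(Z)$ be the radius of the largest disc in $\Omega_r$
which is centered at $Z$ and parallel to the $w$-axis. By pseudoconvexity,
$-\log d_r$ is psh. Moreover, $h_r/L\le d_r\le|\omega|h_r$ in $Q_{c/r}$, if $c$
is small.

\begin{lem}\label{lem:compact}
After decreasing $c$, we have $|u_r(z,x)|\le C(|z|^2+|x|)$ in $Q_{c/r}$, and
$|a|\le C\|Z\|$ for $(Z,a)\in Y_r$. On each compact set, the functions $u_r$ are
uniformly Lipschitz for small $r$.
\end{lem}

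\begin{proof}
The two bounds are invariant under scaling. It thus suffices to bound $|a|$ and
$-y_0$ from above, for all small $r$, when $(z_0,w_0,a)\in Y_r$ with $|z_0|\le1$,
$|x_0|\le2|\omega|$, and $y_0\le2$. To begin with we know that
$|a|+|y_0|=\Ordo(1/r)$, so all points below lie in the coordinate patch.

For $|z|\le2$ we have $h_r(z,6\omega)\ge1$, since $\Omega_r\supset D_r$. The psh
function $U(z)=-\log d_r(z,6\omega)$ is therefore at most $\log L$ on this ball,
while $U(0)\ge-\log(6|\omega|)$. For $|\xi|\le1$, write
$a\cdot\xi=x'+y'\omega$. By (P1) and (P2),
\[
h_r(z_0+\xi,6\omega)\ge-y_0-y'-L|x'|-C .
\]
By unitary invariance, we have $-y'-L|x'|\ge c|a|$ for all $\xi$ in a set of
volume at least $c$. If $k:=c|a|-y_0-C$ is positive, it follows that
$U\le\log(L/k)$ on a set of volume at least $c$. The sub-mean value inequality at
the origin now gives $k\le C$, as required.

Finally, (P1)--(P3) give $u_r(z+\xi,x)-u_r(z,x)\le L|a||\xi|+C_0|\xi|^2$, where
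$a$ belongs to the point of $\partial\Omega_r$ over $(z,x)$. Together with (P1),
this is the Lipschitz bound.
\end{proof}

By a \emph{blow-up} we mean a locally uniform limit $u$ of $u_j:=u_{r_j}$, where
$r_j\to0$. We abbreviate the other indices in the same way, and put
\[
h=y-u,\qquad\Omega_*=\{h>0\},\qquad v=|z|^2-u .
\]
Let $Y_*$ be the set of cluster points of sequences $(Z_j,a_j)\in Y_j$. Then
(P1)--(P3) and the bounds of Lemma \ref{lem:compact} hold globally for $h$ and
$Y_*$. The functions $d_j$ converge locally uniformly to the corresponding
function $d$ of $\Omega_*$. Hence $-\log d$ is psh, and $\Omega_*$ is
pseudoconvex.

We call the blow-up \emph{thick} if $\{v=0\}$ has positive measure in
$\C^N\times\R$. On compact sets, each neighborhood of $\{v=0\}$ contains
$\{v_j=0\}$ for large $j$. Therefore, a thick point has a thick blow-up.

\section{Blow-ups at thick points}\label{s:blow}
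Throughout this section we fix a thick blow-up, along a sequence $r_j$.

\subsection{A Phragm\'en--Lindel\"of principle}
Thickness is used to construct a barrier at infinity.

\begin{lem}\label{lem:barrier}
There is a real-valued continuous psh function $\Phi$ on a neighborhood of $Y_*$,
such that $\Phi\le-1$ on $Y_*$ and $\Phi\to-\infty$ at infinity in $Y_*$.
\end{lem}

\begin{proof}
We first find a holomorphic function $f\not\equiv0$ on $\Omega_*$ with
\begin{equation}\label{eq:L2}
\int_{\Omega_*}|f|^2d^{\alpha}<\infty\quad\text{for some }\alpha>0 .
\end{equation}
For this we may replace $\Omega_*$ by its image under a Heisenberg translation
$(z,w)\mapsto(z+z_0,w+w_0+2\imag\bar z_0\cdot z)$, where
$(z_0,w_0)\in\partial\calU$, and under a nonisotropic dilation. These affine maps
preserve $\calU$ and the properties (P1)--(P3). Move a nonisotropic density point
of $\partial\Omega_*\cap\partial\calU$ to the origin, and dilate by a large
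factor. The proof of Lemma \ref{lem:compact} applies to the resulting domains, so
their graphing functions are equicontinuous. They converge locally in measure,
and hence locally uniformly, to $|z|^2$. We may thus assume that $U=-\log d$ is
as close as we wish to the strictly psh function $U_0=-\log(y-|z|^2)$ on a fixed
ball $B\Subset\calU$.

Let $\chi$ be smooth, equal to $1$ on a smaller concentric ball $B'$ and to $-1$
near $\partial B$. Fix $\eta>0$ such that $U_0+\eta\chi$ is psh on $B$, and
arrange that $|U-U_0|<\eta$ there. Replacing $U$ by $\max\{U,U_0+\eta\chi\}$ on
$B$, we obtain a psh function $U'=U+\Ordo(1)$ on $\Omega_*$ which equals
$U_0+\eta$ on $B'$. Let $\chi_1\in C_c^\infty(B')$ be a cut-off function which
equals $1$ near the center $Z_0$. For large $\alpha$, (T4) applies to
$\beta=\bar\partial\chi_1$ and $\psi=\alpha U'+2n\chi_1\log|Z-Z_0|$. The solution
$g$ vanishes at $Z_0$, and $f=\chi_1-g$ meets \eqref{eq:L2}. (This use of a
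single patch of positivity is standard; compare \cite{GHH}.)

Now return to the given blow-up, put $t=C_0+L+1$, and define
\[
\Phi(z,w,a)=\log\int_{|\xi|<1,\,|\zeta|<1}
|f(z+\xi,w+a\cdot\xi+\zeta+t\omega)|^2\,\diff V(\xi,\zeta)-C .
\]
For $(Z,a)\in Y_*$, the argument of $f$ lies in $\{h\ge1\}$, by (P1) and (P2).
Hence $\Phi$ is finite, continuous, and psh near $Y_*$. The substitution has
Jacobian $1$, and $f\in L^2(\{h\ge1\})$ by \eqref{eq:L2}. So $\Phi\le-1$ on $Y_*$
if $C$ is large. Since $|a|\le C\|Z\|$, the set over which $|f|^2$ is integrated
leaves every compact set as $(Z,a)\to\infty$ in $Y_*$. Thus $\Phi\to-\infty$.
\end{proof}

\begin{prop}\label{prop:PL}
Let $C$ be a constant. Suppose that for each $R$, the functions $\Psi_j$ are psh
near $\bar\Omega_j\cap\bar Q_R$ and at most $C$ on this set for all large $j$, and
that $\Psi_j\le\ordo(1)$ uniformly on $\partial D_j\cap\bar Q_R$. Then
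$\Psi_j\le\ordo(1)$ uniformly on $\partial\Omega_j\cap\bar Q_R$, for each $R$.
\end{prop}

\begin{proof}
Given $R$ and $\epsilon>0$, choose $R'>R$ so that $\epsilon\Phi<-C$ on the part of
$Y_*$ over $\partial Q_{R'}$. By Lemma \ref{lem:compact}, the parts of $Y_j$ over
$\bar Q_{R'}$ are uniformly bounded, and they cluster in $Y_*$. For large $j$, the
function $\Phi$ is therefore defined and negative there, and $\epsilon\Phi<-C$
over $\partial Q_{R'}$. By (P4), we get $\Psi_j+\epsilon\Phi\le\ordo(1)$ on $Y_j$
over $\bar Q_{R'}$. Over $\bar Q_R$, the function $\Phi$ has a lower bound which
is independent of $\epsilon$ and of large $j$. It remains to use (P3) and to let
$\epsilon\to0$.
\end{proof}

\subsection{Translation invariance and convexity}
We next show that the missing symmetry appears in the limit.

\begin{prop}\label{prop:vertical}
We have $\partial_xu_j\to0$ in $L^\infty_{\rm loc}$. In particular, $u$ and $v$
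depend on $z$ only.
\end{prop}

\begin{proof}
Let $I$ be the set of all $\theta\in(0,\pi)$ with the following property: for each
$R$ and all large $j$, we have $Z+(0,t\e^{\imag\theta})\in\bar\Omega_j$ whenever
$Z\in\bar\Omega_j\cap Q_R$ and $0\le t\le R$. Since $\bar\Omega_j$ is an epigraph,
it is enough to check this for $Z\in\partial\Omega_j$. By composing translations
we see that $I$ is an interval, and $\arg\omega$ is an interior point by (P1).

Let $\theta$ be interior to $I$, let $t_j>0$ be a bounded sequence, and put
\[
\Psi_j(Z)=\log(t_j\sin\theta)-\log d_j\big(Z+(0,t_j\e^{\imag\theta})\big).
\]
The distance on the right is at least $ct_j$ on $\bar\Omega_j\cap\bar Q_R$ for
large $j$, where $c$ depends only on $\theta$ and $I$. On $\partial D_j$ it is at
least $(\sin\theta-\ordo(1))t_j$, because $\partial_x\phi_j\to0$. By Proposition
\ref{prop:PL}, the latter bound holds locally uniformly on $\partial\Omega_j$ as
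well. As the sequence $t_j$ was arbitrary, $I$ contains every $\theta'$ with
$|\theta'-\theta|<\min\{\theta,\pi-\theta\}$. It follows that $I=(0,\pi)$. Taking
$\theta$ close to $0$ and to $\pi$, we obtain the assertion.
\end{proof}

Since $-\log(y-u(z))=-\log d$ is psh for all large $y$, the function $u$ is psh.
By (P2) and (P3), each $z$ has a vector $a$ with
\begin{equation}\label{eq:semi}
u(z+\xi)\le u(z)+\Im(a\cdot\xi)+C_0|\xi|^2,\qquad\xi\in\C^N .
\end{equation}
Thus the real Hessian of $u$ is bounded above. Its trace is nonnegative, so the
Hessian is bounded, and $u\in C^{1,1}$.

At a point of $\partial\Omega_j$ where $h_j$ is differentiable, (P2) gives
$\diff h_j(\xi,a\cdot\xi)=0$ for all $\xi$. By Proposition \ref{prop:vertical},
this says that $\diff_zu_j(\xi)=\Im(a\cdot\xi)+\ordo(1)|\xi|$, locally uniformly.
Any cluster point of such pairs $(Z,a)$ satisfies \eqref{eq:semi}, so that
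$\Im(a\cdot\xi)=\diff u(\xi)$. We conclude that
\begin{equation}\label{eq:grad}
\nabla h_j\to\nabla h\quad\text{in }L^\infty_{\rm loc},\qquad
d_j\ge(1-\ordo(1))h_j\quad\text{on bounded parts of }\Omega_j .
\end{equation}

\begin{prop}\label{prop:convex}
The function $v$ is convex, and has the following comparison property:
\begin{enumerate}
\item[{\rm(E)}] If $\gamma\ge0$ is continuous on a closed ball, $|z|^2-\gamma$ is
psh inside, and $\gamma\ge v$ on the boundary, then $\gamma\ge v$ on the ball.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $g$ is continuous and psh on $\C^N$, with $g\le|z|^2$ and
$g\le u+C$. Proposition \ref{prop:PL}, applied to $\Psi_j=g(z)-y$, shows that
$g\le u$. By \eqref{eq:semi}, we may take
$g(z)=\frac12(u(z+\xi)+u(z-\xi))-|\xi|^2$. This gives
$v(z+\xi)+v(z-\xi)\ge2v(z)$. For (E), take $g=\max\{u,|z|^2-\gamma\}$ on the ball
and $g=u$ elsewhere.
\end{proof}

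In particular, $\calC=\{z\in\C^N:v(z)=0\}$ is a closed convex set which contains
$0$. By thickness, it has nonempty interior.

\subsection{Directional monotonicity}
We now transfer information from the blow-up to the envelope itself. For a vector
field $X$ and a real function $f$, we write $Xf$ for the real directional
derivative. The gradient $\nabla_wf$ is taken in the Euclidean metric of the
$w$-plane, and is regarded as a complex number.

\begin{prop}\label{prop:mono}
Let $b$ be interior to $\calC$. There is a number $s>0$ such that for each large
$j$, the function $v_j(z,x)$ is non-increasing, in a neighborhood of the origin,
in all the directions $(b',\tau)$ with $|b'-b|\le s$ and $|\tau|\le\frac12$.
\end{prop}

\begin{proof}
Put $\rho_*=|z|^2-y$. Choose $s$ so that the closed ball of radius $2s$ about $b$
lies in $\calC$, and so that $|\rho_*|\le\frac18$ and $v\le1$ on the closure of
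$G=\{|Z|<s\}$. Let $|\xi+b|\le s$ and $-1\le\tau\le1$. For $|z|\le s$ we have
$v(z-\xi)=0$, so convexity gives
\begin{equation}\label{eq:conv}
\partial_\xi v(z)\ge v(z).
\end{equation}
Fix a point $Z_0\in\partial\Omega_j$ with $|Z_0|<s/2$ at which $h_j$ is
differentiable. All terms $\ordo(1)$ below refer to $j\to\infty$, and are uniform
in $\xi$, $\tau$, and $Z_0$.

\smallskip\noindent{\sc Step 1. The comparison function.}
The holomorphic field $(\xi,2\imag\bar\xi\cdot z+\tau)$ annihilates $\rho_*$. Add
to it a real multiple of $(0,\omega)$, of size $\ordo(1)$, to get a field $X$ with
$X\rho_j(Z_0)=0$. Put
\[
\tilde X=X+A\,(0,\nu),\qquad
\nu=-\frac{\nabla_w\rho_j(Z_0)}{|\nabla_w\rho_j(Z_0)|}=\imag+\ordo(1),
\]
and
\[
F=-\frac{\tilde X\rho_j}{|\nabla_w\rho_j|}+\tfrac12(\rho_j+\rho_j^2)
-\epsilon|Z-Z_0|^2 .
\]
For a fixed constant $A$, the first term tends to $A$ in $C^2$ near $\bar G$. The
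function $\rho_*+\rho_*^2$ is strictly psh near $\bar G$. We may therefore fix
first $\epsilon>0$ small and then $A$ large, so that $F$ is positive and $\log F$
is psh near $\bar G$ for all large $j$. For small $t>0$, we consider
\[
\Psi_t(Z)=\log F(Z)+\log t-\log d_j(Z+t\tilde X(Z)).
\]

\smallskip\noindent{\sc Step 2. Boundary values.}
As $h=v-\rho_*$, the inequality \eqref{eq:conv} gives
$\tilde Xh\ge A+v-\ordo(1)$ on $\bar G$. By \eqref{eq:grad}, for all small $t$ we
then have
\[
d_j(Z+t\tilde X(Z))\ge t\,(A+v(z)-\ordo(1)),\qquad Z\in\bar\Omega_j\cap\bar G .
\]
In particular, $\Psi_t$ is psh near $\bar\Omega_j\cap\bar G$. On this set
$-\frac14\le\rho_j\le v_j=v+\ordo(1)$, so that
\[
F\le A+v-\tfrac14\epsilon s^2+\ordo(1)\quad\text{on }\bar\Omega_j\cap\partial G .
\]
Fix a large $j$. Then $\Psi_t\le0$ on $\bar\Omega_j\cap\partial G$ for all small
$t$. On $\partial D_j\cap\bar G$, the inclusion $D_j\subset\Omega_j$ gives
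\[
t^{-1}d_j(Z+t\tilde X(Z))\ge-\frac{\tilde X\rho_j}{|\nabla_w\rho_j|}-\Ordo(t)
\ge F-\Ordo(t).
\]
By (P3) and (P4), it follows that $\Psi_t(Z_0)\le\Ordo(t)$.

\smallskip\noindent{\sc Step 3. Conclusion.}
At $Z_0$, the first term of $F$ equals $A$, and $\rho_j=v_j\ge0$. Letting $t\to0$,
we find that at $Z_0$,
\[
A\le F\le\frac{\tilde Xh_j}{|\nabla_wh_j|}\le\frac{Xh_j}{|\nabla_wh_j|}+A .
\]
Hence $Xv_j=Xh_j+X\rho_j\ge0$ at $Z_0$. Since $v_j$ does not depend on $y$, this
reads
\[
\partial_\xi v_j+(\tau+\kappa)\,\partial_xv_j\ge0,
\]
where $\kappa=\Ordo(|z|)$ is the $x$-coordinate of $2\imag\bar\xi\cdot z$. The
inequality holds at almost every $(z,x)$ near the origin, for all admissible $\xi$
and $\tau$. As $v_j$ is Lipschitz, the assertion follows on a neighborhood where
$|\kappa|\le\frac12$.
\end{proof}

\begin{cor}\label{cor:cone}
Every blow-up at $p$ is thick and has the same set $\calC$, which is a cone.
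Moreover, $\{v_r=0\}\to\calC\times\R$ locally in measure as $r\to0$.
\end{cor}

\begin{proof}
Let $b$, $s$, and $j$ be as in Proposition \ref{prop:mono}. Since $v_j\ge0$ and
$v_j(0)=0$, we have $v_j(tb',t\tau)=0$ for $0\le t\le t_1$, say. With
$r=\lambda r_j$, this means that
\[
v_r(tb',x)=0\quad\text{if}\quad|b'-b|\le s,\quad 2\lambda|x|\le t\le t_1/\lambda .
\]
Let $\calC^+$ be the union of the sets $t\operatorname{int}\calC$ for $t>0$. We
have shown that each compact subset of $\calC^+\times\R$ lies in $\{v_r=0\}$ for
all small $r$. Hence every blow-up is thick, and its contact set $\calC'$ contains
the closure of $\calC^+$. Taking $\calC'=\calC$, we see that $\calC$ is a cone. In
general $\calC'\supset\calC$, and equality follows by symmetry. Finally, on a
compact set disjoint from $\calC\times\R$, every blow-up has $v>0$, so $v_r>0$
there for small $r$.
\end{proof}

\subsection{Classification of the blow-ups}
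We write $\langle\cdot,\cdot\rangle$ for the real inner product on $\C^N$. We
shall use that a finite convex function which is bounded on one line is constant
on all parallel lines.

\begin{prop}\label{prop:class}
After a unitary change of variable, $\calC=\Gamma+\imag\R^N$ for a closed convex
cone $\Gamma\subset\R^N$, and $v(z)=2\dist(\Re z,\Gamma)^2$.
\end{prop}

\begin{proof}
We may assume that $\calC\ne\C^N$.

\smallskip\noindent{\sc Step 1. A lower bound.}
Let $e\in\partial\calC$ be a point with a unique supporting hyperplane, with outer
unit normal $\nu$. Since $v$ is convex and vanishes on the ray through $e$, the
functions $v(z+te)$ decrease as $t\to+\infty$. They converge locally uniformly to
a convex $C^{1,1}$-function $v'\le v$, for which $|z|^2-v'$ is psh and (E) holds.
It vanishes on the closure of $\calC+\R e$, which is the half-space
$\langle z,\nu\rangle\le0$. Hence $v'(z)=k(\langle z,\nu\rangle)$ for a
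non-decreasing function $k$.

If $v(z_0)>0$, then (E) with $\gamma=|z-z_0|^2$ shows that the maximum of $v$ on
the sphere $|z-z_0|=R$ is at least $R^2$. By continuity this also holds for
$z_0=te$, and so $k(R)\ge R^2$ for $R>0$.

Let $z_0$ be a point of twice differentiability with $v'(z_0)>0$, and let $T$ be
the second order Taylor polynomial of $v'$ there. The complex Hessian of
$|z|^2-v'$ must be singular at $z_0$. Otherwise,
$\gamma=T+\epsilon(2|z-z_0|^2-s^2)$ would contradict (E) on the ball of radius $s$,
with first $\epsilon$ and then $s$ chosen small. This means that $k''=4$ almost
everywhere on $(0,\infty)$. We conclude that
\begin{equation}\label{eq:lower}
v(z)\ge2\langle z,\nu\rangle^2\quad\text{for }\langle z,\nu\rangle\ge0 .
\end{equation}

\smallskip\noindent{\sc Step 2. The cone is a tube.}
The function $2(\Re\zeta)^2-v(\zeta\nu)=\Re(\zeta^2)+u(\zeta\nu)$ is continuous and
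subharmonic, and by \eqref{eq:lower} it is nonpositive for $\Re\zeta\ge0$. In that
half-plane it is dominated by the Poisson integral of its boundary values, so
\[
\int_\R\frac{v(\imag t\nu)}{1+t^2}\,\diff t<\infty .
\]
A convex function $\ge0$ on $\R$ which vanishes at $0$ and has this property
vanishes identically. Thus $\pm\imag\nu\in\calC$, and hence
$\langle\imag\nu,\nu'\rangle=0$ for any two normals $\nu,\nu'$ as in Step 1. The
Hermitian product is then real on the real span of these normals, and a unitary
map takes this span into $\R^N$. The set $\calC$ is the intersection of the
corresponding half-spaces \cite[Theorem 18.8]{Rock}. Therefore
$\calC=\Gamma+\imag\R^N$, and $v$ depends on $\Re z$ only.

\smallskip\noindent{\sc Step 3. The profile.}
Put $g(\sigma)=2|\sigma|^2-v(\sigma)$ for $\sigma\in\R^N$. Then
$g(\Re z)=u(z)+\Re(z\cdot z)$, so $g$ is convex and $C^{1,1}$. On $\Gamma$ we have
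$\nabla g(\sigma)=4\sigma$. Off $\Gamma$, the Hessian of $g$ is singular almost
everywhere, by the argument of Step 1. By the area formula, the range of
$\nabla g$ lies in $4\Gamma$ up to a null set. This range lies between the convex
effective domain of the Legendre transform of $g$ and the interior of that domain
\cite[Section 23]{Rock}. As $\Gamma$ is closed with nonempty interior, the range
equals $4\Gamma$. Every tangent plane of $g$ is thus a tangent plane at a point of
$\Gamma$, and
\[
g(\sigma')=\sup_{\sigma\in\Gamma}(4\sigma\cdot\sigma'-2|\sigma|^2)
=2|\sigma'|^2-2\dist(\sigma',\Gamma)^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
By Corollary \ref{cor:cone} and Proposition \ref{prop:class}, all blow-ups have
$v=2\dist(\cdot,\calC)^2$, with the same cone $\calC$. This gives the convergence
in (i). The value of $\Theta(p)$ follows, since $Q_1\cap\partial\calU$ is invariant
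under all real rotations of $z$.

If $\Gamma=\R^N$, Proposition \ref{prop:mono} with $b=0$ shows that $v_j$ is
constant near the origin, which is (ii). Otherwise, $p$ lies on the interface, and
the same proposition shows that in the chart $(z,x)$, the set $\calS$ is locally
invariant under translations from an open cone of directions. It is therefore the
epigraph of a Lipschitz function near $p$.

The open cone contains the vector $(b,0)$, which is complex tangential at $p$. So
it contains a complex tangential vector at each nearby interface point $p'$. In
normal coordinates at $p'$, the spectrum then contains all small $(z,x)$ with $z$
in some open cone and $|x|\le c|z|$. Hence $p'$ is thick. By Rademacher's theorem,
the interface has a tangent hyperplane at almost every $p'$, and this hyperplane
does not contain the above complex tangential vector. Near such a point, $\calS$
is given by $\langle z,\nu\rangle+c'x\le\ordo(|z|+|x|)$, with $\nu\ne0$ and
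$c'\in\R$. Its nonisotropic blow-up is the half-space $\langle z,\nu\rangle\le0$.
\end{proof}

\section{Interface asymptotics of the Bergman kernel}\label{s:kernel}
Let $p$ be thick. We now know that $h_r\to h$ locally uniformly as $r\to0$, where
by \eqref{eq:ReP},
\[
h=\Im w-|z|^2+2\dist(\Re z,\Gamma)^2=\min_{\sigma\in\Gamma}\Re P_\sigma .
\]

\subsection{The model space}
In the volume preserving coordinates $(z,w')$, where $w'=w+\imag z\cdot z$, the
Siegel domain is the convex tube $\{\Im w'>2|\Re z|^2\}$. Moreover,
\[
E_{\lambda,\sigma}=\e^{-2\lambda|\sigma|^2}\e^{\imag\lambda w'+4\lambda\sigma\cdot z}
\]
is the exponential with frequency $(\lambda,4\lambda\sigma)$ in the variables
$(\Re w',\Im z)$. The integral of $|E_{\lambda,\sigma}|^2$ over the base of the tube
is $(2\lambda)^{-1}(\pi/4\lambda)^{N/2}$, while frequencies with $\lambda\le0$ give
divergent integrals. By the Paley--Wiener theorem for Bergman spaces on tubes
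\cite{Gen}, the space $A^2(\calU)$ consists of the functions
\begin{equation}\label{eq:PW}
F=\int_0^\infty\!\!\int_{\R^N}\hat F(\lambda,\sigma)E_{\lambda,\sigma}\,\diff m,
\qquad\diff m=\frac{2^N}{\pi^n}\Big(\frac{4\lambda}{\pi}\Big)^{\frac N2}
\lambda^n\diff\sigma\,\diff\lambda,
\end{equation}
with $\hat F\in L^2(m)$, and $\|F\|=\|\hat F\|_{L^2(m)}$. Let $\calH_\Gamma$ be the
subspace on which $\hat F$ vanishes for $\sigma\notin\Gamma$. Its elements continue
to $\Omega_\Gamma$ by \eqref{eq:PW}, and its reproducing kernel on $\Omega_\Gamma$
is $K_\Gamma$.

\begin{lem}\label{lem:model}
{\rm(a)} If $F\in A^2(\calU)$ continues holomorphically to $\Omega_\Gamma$ and is
bounded on $\{h\ge1\}$, then $F\in\calH_\Gamma$.

{\rm(b)} The entire functions in $\calH_\Gamma$ which decay faster than every power
of $\|Z\|$ on $\{h\ge-1\}$ are dense in $\calH_\Gamma$.
\end{lem}

\begin{proof}
(a) Let $\nu\in\R^N$ be a unit vector with $\nu\cdot\sigma\le0$ on $\Gamma$. Then
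$h=1$ at all points with $\Im w'=1$ and $\Re z=t\nu$, $t\ge0$. So for
$z\in\imag\R^N$ and $\Im w'=1$, the function $\zeta\mapsto F(z+\zeta\nu,w')$ is
bounded and holomorphic on $\Re\zeta\ge0$. For almost every such $(z,w')$ its
boundary values are square integrable, so it belongs to the Hardy space $H^2$ of
the half-plane. By the classical Paley--Wiener theorem, $\hat F=0$ almost everywhere
on $\{\nu\cdot\sigma>0\}$. Countably many such half-spaces cover the complement of
$\Gamma$.

(b) Take $\hat F\in C_c^\infty((0,\infty)\times\operatorname{int}\Gamma)$. On
$\{h\ge-1\}$, we have
\[
\Re P_{\sigma'}=\Im w'-4\sigma'\cdot\Re z+2|\sigma'|^2\ge-1
\]
for all $\sigma'$ in a ball of fixed radius about any $\sigma$ in the support. This
gives $\Re P_\sigma\ge c|\Re z|-C$, and then
$\Re P_\sigma\ge c(|\Re z|+|\Im w'|)-C$. Hence $F$ decays exponentially in the base
variables. Integration by parts in the frequency variables gives rapid decay in
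$(\Re w',\Im z)$, at the cost of factors which are polynomial in the base variables.
Finally, $\|Z\|\le C(1+|z|+|w'|)$.
\end{proof}

\subsection{$\bar\partial$-corrections on the envelope}
The $\bar\partial$-equation is in general not solvable on $D_r$, so we solve it on
$\Omega_r$.

\begin{lem}\label{lem:dbar}
There is a constant $C$ with the following property. Let $R\ge1$ and let $rR$ be
small enough. If $\beta$ is a square integrable $\bar\partial$-closed $(0,1)$-form on
$\Omega_r$ which vanishes off $\bar Q_{2R}$, then $\bar\partial g=\beta$ has a
solution with $\|g\|_{L^2(\Omega_r)}\le CR^2\|\beta\|_{L^2(\Omega_r)}$.
\end{lem}

\begin{proof}
By a nonisotropic dilation, which replaces $r$ by $rR$, it suffices to treat $R=1$.
Let $\e^{-U_r}$ be the boundary distance in the $w$-direction for the pseudoconvex
domain $\Lambda_r^{-1}((1+r^2)\Omega)$. Then $U_r$ is psh, and $U_r\le C$ on all of
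$\Omega_r$, since $\hat\mu$ is Lipschitz. In $\Omega_r\cap Q_{c/r}$ this distance is
at most $C(1+h_r)$, so Lemma \ref{lem:compact} gives
\[
U_r\ge-2\log(1+\|Z\|)-C .
\]
Choose affinely independent points $\sigma_0,\dots,\sigma_N\in\Gamma$. On
$\{h\ge-1\}$, each of the functions $2+P_{\sigma_k}$ has real part at least $1$, and
the largest of their moduli is at least $c(1+|z|+|w'|)$. Hence
\[
V=-3\sum_k\log|2+P_{\sigma_k}|\le-3\log(1+\|Z\|)+C,
\]
and $V$ is pluriharmonic there. Each bounded part of $\Omega_r$ lies in $\{h>-1\}$
for small $r$. We may therefore choose first $C_1$, and then $R_1>3$, so that for all
small $r$,
\[
V+C_1>U_r\ \text{ on }\Omega_r\cap Q_3,\qquad
V+C_1+1<U_r\ \text{ near }\Omega_r\cap\partial Q_{R_1}.
\]
Take $\epsilon>0$ with $\epsilon|Z|^2\le1$ on $Q_{R_1}$. Put
$\psi=\max\{U_r,V+C_1+\epsilon|Z|^2\}$ in $Q_{R_1}$, and $\psi=U_r$ elsewhere. This
function is psh and bounded above on $\Omega_r$, uniformly in $r$. On
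$\Omega_r\cap Q_3$, it is uniformly bounded below and $\psi-\epsilon|Z|^2$ is
pluriharmonic. Now apply (T4).
\end{proof}

\subsection{Convergence of the kernels}
\begin{proof}[Proof of Theorem \ref{thm:kernel}]
The rescaled kernel in the theorem is $K_{D_r}$. For $Z\in\Omega_r$, the number
$K_{D_r}(Z,Z)$ is the supremum of $|f(Z)|^2$ over the unit ball of $A^2(D_r)$. Fix
$Z\in\Omega_\Gamma$.

\smallskip\noindent{\sc The upper bound.}
After rescaling, Proposition \ref{prop:growth} gives $|f|^2\le Ch_r^{-n-1}$ on
$\Omega_r\cap Q_{c/r}$, for all $f$ in the unit ball. Any sequence of such functions,
with $r\to0$, thus has a subsequence which converges locally uniformly on
$\Omega_\Gamma$. The limit $F$ satisfies $|F|^2\le Ch^{-n-1}$, and
$\|F\|_{A^2(\calU)}\le1$ by Fatou's lemma. By Lemma \ref{lem:model}(a), it belongs to
$\calH_\Gamma$. Hence $\limsup K_{D_r}(Z,Z)\le K_\Gamma(Z,Z)$.

\smallskip\noindent{\sc The lower bound.}
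Let $F$ be as in Lemma \ref{lem:model}(b), with norm $1$. Take
$\chi\in C_c^\infty(Q_2)$ with $0\le\chi\le1$ and $\chi=1$ on $Q_1$, and put
$\chi_R(z,w)=\chi(z/R,w/R^2)$. For fixed large $R$ and small $r$, the form
$F\bar\partial\chi_R$ has norm at most $CR^{-3}$ in $L^2(\Omega_r)$, by the rapid
decay of $F$. Lemma \ref{lem:dbar} gives a function $g$ of norm at most $C/R$ such
that $f=\chi_RF-g$ is holomorphic on $\Omega_r$. Since $g$ is holomorphic in a fixed
neighborhood of $Z$, we have $f(Z)=F(Z)+\Ordo(1/R)$. Since $D_r\to\calU$, we also
have
\[
\limsup_{r\to0}\|f\|_{A^2(D_r)}\le1+C/R .
\]
Letting $R\to\infty$, and then taking the supremum over $F$, we obtain
$\liminf K_{D_r}(Z,Z)\ge K_\Gamma(Z,Z)$.

\smallskip
The kernels are locally uniformly bounded and holomorphic in $(Z,\bar Z')$, and such
functions are determined by their values on the diagonal. The convergence is
therefore locally uniform on $\Omega_\Gamma\times\Omega_\Gamma$.
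\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:student} and Theorem \ref{thm:main}]
Let $Z\in\calU$ and $H=\Im w-|z|^2$. In \eqref{eq:KGamma}, integrate first with
respect to $\lambda$, and substitute $\sigma=\Re z+\sqrt{H/2}\,T$. The result is
\begin{equation}\label{eq:prob}
K_\Gamma(Z,Z)=\frac{n!}{4\pi^nH^{n+1}}\,
\mathbb P\big\{\Re z+\sqrt{H/2}\,T\in\Gamma\big\},
\end{equation}
where the random vector $T\in\R^N$ has density proportional to
$(1+|T|^2)^{-n-1-N/2}$. Each coordinate of $T$ has density $c_n(1+t^2)^{-n-3/2}$,
which proves the corollary.

We turn to the theorem. Let a point approach $p$ nontangentially, and put
$r=\delta^{1/2}$. In the coordinates $\Lambda_r$, the point has $z\to0$,
$w=\Ordo(1)$, and $\Im w\to1$. For $z=0$, the probability in \eqref{eq:prob} is the
normalized solid angle of $\Gamma$. For thick $p$, all assertions thus follow from
Theorems \ref{thm:free} and \ref{thm:kernel}, since a cone $\Gamma\ne\R^N$ lies in a
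half-space, and is a half-line if $N=1$. If $p\notin\calS$, the kernel is bounded
near $p$.

Finally, let $\ell(p)=0$. In a unitary basis which diagonalizes the Levi form, the
same rescaling makes $D_r$ tend to $\{\Im w>\sum\lambda_k|z_k|^2\}$, where
$\lambda_1\le0$. This domain contains polydiscs of arbitrarily large volume centered
at the points $(0,w)$ with $\Im w=1$. By the mean value inequality, the limit is $0$.
\end{proof}

\section{The limit formula for general domains}\label{s:general}
\subsection{Monotonicity of the spectrum}
Now let $D$ be any smoothly bounded domain. For $p\in\partial D$, let $p_t$ be the
point of $\partial D^t$ on the normal line through $p$, and put
\[
E_t=\{p\in\partial D:\,p_t\in\calS(D^t)\}.
\]
The envelope of holomorphy of $D^s$ is a Stein Riemann domain $\Omega^s\supset D^s$
with bounded projection. Let $\hat\delta_s$ be its boundary distance. Then
$-\log\hat\delta_s$ is psh, and $\hat\delta_s\ge\delta-s$ on $D^s$. Moreover,
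\begin{equation}\label{eq:normal}
\hat\delta_s(p_t)=t-s,\qquad p\in E_s,\quad s<t<t_0,
\end{equation}
since otherwise all holomorphic functions on $D^s$ would continue to a ball about
$p_t$ which contains $p_s$.

\begin{lem}\label{lem:monot}
If $s<t$, then $E_s\subset E_t$.
\end{lem}

\begin{proof}
The set $\{\hat\delta_s>t-s\}$ is Stein and contains $D^t$. If $p\in E_s$, then $p_t$
is a boundary point of this set, by \eqref{eq:normal}. Hence some holomorphic
function on it is unbounded along a sequence in $D^t$ which tends to $p_t$.
\end{proof}

\subsection{Localization at points of density}
\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:monot}, the area of $E_t$ is a monotone function of $t$. Fix a
point of continuity $t$. Off the spectrum the kernel stays bounded, by the uniform
boundedness principle. Where $\ell_t=0$, the last paragraph of the proof of Theorem
\ref{thm:main} applies, as it is local. Almost every $p\in E_t$ is a Euclidean
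density point of $E_s$ for all $s<t$ close to $t$. It remains to prove
\eqref{eq:horm} for $D^t$ at $p_t$, when $p$ is such a point and $p_t$ is strictly
pseudoconvex.

Fix $s$ so close to $t$ that, in addition, $\psi_0=-\log(\delta-s)$ is strictly psh
near $p_t$. Put $\psi=-\log\hat\delta_s\le\psi_0$. Let $E$ be the union of the normal
segments over $E_s$; it has density $1$ at $p_t$. Consider a point $Z'=q_{t'}\in E$
near $p_t$. The function $\hat\delta_s$ is $1$-Lipschitz on the ball of radius $t'-s$
about $Z'$, and tends to $0$ at $q_s$. So for $Z$ near $p_t$,
\[
\hat\delta_s(Z)\le|Z-q_s|\le\delta(Z)-s+C|Z-Z'|^2,
\]
where we used that $|Z-q_s|$ and $\delta(Z)-s$ agree to first order at $Z'$. It
follows that
\[
0\le\psi_0(Z)-\psi(Z)\le C\dist(Z,E)^2=\ordo(|Z-p_t|^2).
\]

Let $\chi\ge0$ be smooth, equal to $0$ near the origin and to $1$ near the unit
sphere. Choose first $\epsilon>0$ and then $\varrho>0$ small, and on the ball
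$|Z-p_t|<\varrho$ in $D^s$, replace $\psi$ by
\[
\max\big\{\psi,\ \psi_0-\epsilon\varrho^2\chi((Z-p_t)/\varrho)\big\}.
\]
The result is a continuous psh function $\psi'$ on $\Omega^s$, with $\psi'\le\psi_0$
on $D^s$ and $\psi'=\psi_0$ near $p_t$. Hence $G=\{\psi'<-\log(t-s)\}$ is Stein,
contains $D^t$, and coincides with $D^t$ in a small ball $B\subset D^s$ about $p_t$.

We finish with H\"ormander's localization argument \cite[Section 3.5]{Horm}. We may
take $B$ so small that $D'=D^t\cap B$ is pseudoconvex and has a holomorphic peak
function $P$ at $p_t$. H\"ormander's theorem requires smoothness only near the point
in question, so \eqref{eq:horm} holds for $D'$. Also, $K_{D^t}\le K_{D'}$ on the
diagonal. Conversely, let $\chi_1\in C_c^\infty(B)$ satisfy $0\le\chi_1\le1$ and equal
$1$ near $p_t$, and let $f\in A^2(D')$ have norm $1$. By (T4) on $G$, with weight
$|Z|^2$, there is a function $g$ such that $\chi_1fP^k-g$ is holomorphic on $G$ and
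$\|g\|\le C\vartheta^k$, where $\vartheta<1$. As $g$ is holomorphic in $D^t$ near
$p_t$, we have $|g|^2\le C\vartheta^{2k}(\delta-t)^{-n-1}$ there. Take $f$ extremal at
$Z$, let $Z\to p_t$, and then let $k\to\infty$. This gives the matching lower bound.
\end{proof}

\end{document}
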